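# Nash epidemics in finite populations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field models of rational social distancing predict that self-interest can slow an epidemic but cannot end it before herd immunity. Here we analyse the stochastic game between $N$ individuals who each face a large infection cost $\alpha$. Our results hold for every Nash equilibrium, including asymmetric and history-dependent ones. We obtain (1) bounds relating rational distancing to the current number of cases; (2) the final size of the epidemic in explicit asymptotic form, for every rate at which $\alpha$ can grow with $N$ and for arbitrary discounting; (3) two characteristic infection costs, of orders $N^{1/3}$ and $N/\log N$, above which the epidemic respectively stops short of herd immunity and is eradicated with a vanishing fraction infected; (4) a worst-case price of anarchy of exact order $N/\log N$, although its mean-field counterpart is bounded.

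---

Can an epidemic be ended by people acting only in their own interest? The usual answer is no, because the incentive to avoid infection fades as infections become rare [1]. For social distancing, this reasoning has been formalised in mean-field games built on the SIR model [2–5]. Schnyder, Molina, Yamamoto and Turner [6] gave an analytic solution of one such game. They found that distancing is proportional to the number of current cases, and that herd immunity is always reached and is overshot by a margin of order $1/\alpha$. They also argued that the equilibrium is not far from the social optimum. Related formulas for myopic individuals appear in [7]. Later work treats the behaviour of the infectious [8] and uniqueness of equilibrium in the SI game [9].

These studies replace the population by a continuum. That step is most doubtful for the most dangerous diseases. Distancing holds the prevalence at order $1/\alpha$ for a long time, so there are only about $N/\alpha$ cases, and the chain of transmission may break by chance. Chance extinction is well understood when behaviour is prescribed [10–13], and stochastic epidemics steered towards criticality by feedback have been studied in [14]. With rational individuals the problem is circular: extinction depends on behaviour, which depends on when extinction is expected. Moreover, equilibria of finite dynamic games need not approach those of the mean-field game [15].

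Here we determine the final size in all equilibria of the finite game at high infection cost. To our knowledge, this is the first such result. A backward induction on the number of susceptibles resolves the circularity. We combine it with classical tools: potential barriers for birth–death chains [11,12], and a time change leading to a Gaussian first-passage problem, in the spirit of Martin-Löf [13].

We consider a closed, well-mixed population without vaccination. As in [2,4,9], individuals know their own health state and pay for distancing only while susceptible. This differs from [6], where everybody pays. Our final-size theorem also applies to a finite population that follows the behavioural rule derived in [6].

## I. Epidemic dynamics

Each of $N$ individuals is susceptible, infected or recovered. Let $S_t$ and $I_t$ count the first two compartments, and put $s=S/N$, $i=I/N$. We write $R>1$ for the basic reproduction number. Infected individuals recover at rate $1$. A susceptible individual $j$ chooses an activity $\kappa_j(t)\in[0,R]$ and is infected at rate $\kappa_j i$. Thus

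$$
(S,I)\to(S-1,I+1)\ \text{ at rate }\rho I,\qquad (S,I)\to(S,I-1)\ \text{ at rate }I,
$$

where $\rho=N^{-1}\sum_{j\text{ susceptible}}\kappa_j$ is the effective reproduction number.

The epidemic ends at the first time $T$ with $I_T=0$, and we write $s_f=S_T/N$. Herd immunity is reached if $s_f\le 1/R$.

## II. Nash equilibrium behaviour

Everybody observes the history $\mathcal F_t$ of who has changed compartment and when. Activities are private. A strategy is any predictable function of this history with values in $[0,R]$. If $T_j$ is the infection time of $j$, her expected cost, or negative utility, is

$$
J_j=\mathbb E\Big[\int_0^{T_j\wedge T}f_j^{-t}\,c(\kappa_j)\,dt+\alpha f_j^{-T_j}\mathbf 1_{\{T_j<\infty\}}\Big].
$$

The discount factors $f_j\ge1$ are arbitrary. The distancing cost satisfies

$$
c\in C^2[0,R],\qquad c''>0,\qquad c(R)=c'(R)=0,\qquad c''(R)=2,
$$

where the last condition fixes the unit of utility. An example is the cost $c(\kappa)=(R-\kappa)^2$ of [6]. A strategy profile is a Nash equilibrium if no initially susceptible individual can lower her cost by changing her own strategy.

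Define the response function

$$
k(x)=\operatorname*{argmin}_{0\le\kappa\le R}\,[c(\kappa)+\kappa x].
$$

It is nonincreasing, vanishes for $x\ge\bar x=-c'(0)$, and satisfies $k(x)=R-x/2+o(x)$ as $x\downarrow0$. Put

$$
L=\frac N\alpha,\qquad M_t=\mathbb E\Big[\int_t^TI_u\,du\,\Big|\,\mathcal F_t\Big],\qquad \delta_t=\max\Big\{e^{-R},\,1-\frac{RM_t}{N}\Big\}.
$$

Here $M_t$ is the expected number of future recoveries.

**Proposition 1.** *A Nash equilibrium exists. In every equilibrium, $J_j\le\min\{\alpha,R\alpha M_0/N\}$. Almost surely, for almost every $t<T$, each susceptible plays $\kappa_j=k(D_ji)$ for some $D_j(t)\in[\delta_t\alpha,\alpha]$. Consequently*

$$
s\,k(I/L)\le\rho\le s\,k(\delta_tI/L).\tag{1}
$$

*Proof.* Existence is shown in Sec. VI A. Fix $j$ and the strategies of the others, and drop the index $j$. Let $Q$ be the law of the history when $j$ plays $0$ and so is never infected. Suppose she plays $\kappa$ instead. Since activities are private, the history up to $t$, restricted to $\{T_j>t\}$, has density $\exp(-\int_0^t\kappa i)$ with respect to $Q$. Hence $J=\mathbb E^QG_0$, where

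$$
G_t=\int_t^Te_{t,u}\,[c(\kappa_u)+\alpha\kappa_ui_u]\,du,\qquad e_{t,u}=f^{t-u}\exp\Big(-\int_t^u\kappa i\Big).
$$

Her expected remaining cost while susceptible is $V_t=\mathbb E^Q[G_t\mid\mathcal F_t]$, of which we take a predictable version. Put $D=\alpha-V$.

Let tildes refer to a second strategy. Integrating the $u$-derivative of $\tilde e_{t,u}G_u$ gives the standard performance-difference identity

$$
\tilde G_t-G_t=\int_t^T\tilde e_{t,u}\big[c(\tilde\kappa_u)-c(\kappa_u)+(\tilde\kappa_u-\kappa_u)\,i_u(\alpha-G_u)\big]du.
$$

All terms are integrable, because $G_u\le\alpha+c(0)T$ and $T$ is dominated by a sum of $N$ unit exponentials. Conditioning gives

$$
\tilde V_t-V_t=\mathbb E^Q\Big[\int_t^T\tilde e_{t,u}\big\{[c(\tilde\kappa)+\tilde\kappa iD]-[c(\kappa)+\kappa iD]\big\}du\,\Big|\,\mathcal F_t\Big].\tag{2}
$$

The choice $\tilde\kappa=k(iD)$ shows that a best response satisfies $\kappa=k(iD)$ almost everywhere. Conversely, if $\kappa=k(iD)$, then (2) gives $V_t\le\tilde V_t$ for every $\tilde\kappa$ and $t$.

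It remains to bound $V$, which is nonnegative. There are at most $N$ recoveries, so $\mathbb E^Q[\int_t^Ti\,du\mid\mathcal F_t]\le1$. Comparison with $\tilde\kappa\equiv R$ and Jensen's inequality give $V_t\le\alpha(1-e^{-R})$.

Also, $c(\kappa)+\kappa iD\le RiD$ and $D\le\alpha$ imply $c(\kappa)+\alpha\kappa i\le R\alpha i$. Integrating this bound on the running cost under the equilibrium law gives $V_t\le R\alpha M_t/N$. ∎

Thus distancing is governed by the product of cost and prevalence, as in [6]. Foresight changes the perceived cost by a bounded factor, and this factor tends to $1$ when few further cases are expected.

## III. Asymptotic solution

For $s\in[1/R,1]$, let $x_*(s)=-c'(1/s)$ be the root of $s\,k(x)=1$. Define the *barrier*

$$
\Phi(s)=\int_0^{x_*(s)}\log\big(s\,k(x)\big)\,dx=\int_{1/R}^s\frac{x_*(\sigma)}{\sigma}\,d\sigma,
$$

and set $\Phi(s)=0$ for $s<1/R$. The barrier increases strictly above $1/R$, and $\Phi(s)\sim R^3(s-1/R)^2$ as $s\downarrow1/R$. For the quadratic cost,

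$$
\Phi(s)=2R\Big[\log(Rs)-1+\frac1{Rs}\Big].
$$

The outcome is controlled by two parameters,

$$
\Lambda=\frac{\alpha^3}{N},\qquad\theta_N=\frac{\alpha}{2N}\log\frac{\alpha^3}{N}.
$$

Let $\xi$ be the stationary Ornstein–Uhlenbeck process with mean zero and covariance $e^{-|w-w'|}$. For $\eta\ge0$ define

$$
W_\eta=\sup\{w\in\mathbb R:\ \eta\,\xi(w)\ge w\}.
$$

This is almost surely finite, and $W_0=0$.

**Theorem 1.** *Let $N\to\infty$ with $S_0/N\to s_0>1/R$, $I_0\to\infty$ and $\alpha=\alpha_N\to\infty$. For each $N$ choose any discount factors and any Nash equilibrium.*

*(i) If $\Lambda\to\lambda\in[0,\infty)$, then, in distribution,*

$$
\alpha\Big(s_f-\frac1R\Big)\longrightarrow2R\,(W_\eta-1),\qquad\eta=\sqrt{\frac{\lambda}{8R^5}}.
$$

*(ii) If $\Lambda\to\infty$, then, in probability,*

$$
\frac{\Phi(s_f)}{\min\{\theta_N,\Phi(s_0)\}}\longrightarrow1.
$$

*(iii) If $\liminf\theta_N>\Phi(s_0)$ and $N/\alpha\to\infty$, then, in probability,*

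$$
\frac{\log(S_0-S_T)}{\Phi(s_0)\,N/\alpha}\longrightarrow1.
$$

*The same conclusions hold for any behaviour satisfying (1).*

Every sequence $\alpha_N\to\infty$ has a subsequence covered by (i) or (ii). The condition $I_0\to\infty$ only excludes the ordinary early failure of an outbreak.

The proof is in Sec. VI. Heuristically, a downward fluctuation reaches $I=0$ with probability about $e^{-L\Phi(s)}$. Up to logarithmic factors, there are $\sqrt\Lambda$ independent opportunities for this while $s$ is near its final value. The epidemic therefore ends when $L\Phi(s)\approx\frac12\log\Lambda$.

## IV. Results

### Mean-field limit

For $1\ll\alpha\ll N^{1/3}$, part (i) shows that herd immunity is overshot by $(2R/\alpha)(1+o(1))$.

The rule of [6] is $\kappa=R-\alpha s_fi/2$, with the mean-field value $s_f\approx1/R$. Truncated at zero, it satisfies (1) with $\alpha$ replaced by $\alpha s_f$. Theorem 1 then recovers the overshoot $2R^2/\alpha$ found there. It also shows that this law holds in a finite population precisely when $\alpha\ll N^{1/3}$.

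### Scaling and phase diagram

For $\alpha=\gamma N/\log N$ we have $\theta_N\to\gamma$. The theorem gives the following regimes, to leading order.

| Infection cost | Outcome in every equilibrium |
|---|---|
| $1\ll\alpha\ll N^{1/3}$ | overshoot: $1/R-s_f\sim2R/\alpha$ |
| $\alpha\sim(\lambda N)^{1/3}$ | herd immunity with probability $\mathbb P(W_\eta\le1)$ |
| $N^{1/3}\ll\alpha\ll N/\log N$ | undershoot: $s_f-1/R\sim\sqrt{\dfrac{\alpha\log(\alpha^3/N)}{2R^3N}}$ |
| $\alpha=\gamma N/\log N$, $\gamma<\Phi(s_0)$ | macroscopic undershoot: $s_f\to\Phi^{-1}(\gamma)$ |
| $\alpha=\gamma N/\log N$, $\gamma>\Phi(s_0)$ | eradication after $N^{\Phi(s_0)/\gamma+o(1)}$ infections |

Equivalently, a disease with a given large cost $\alpha$ has two critical community sizes. Populations much larger than $\alpha^3$ behave as the mean-field theory predicts. Populations smaller than $\alpha\log\alpha/\Phi(s_0)$, by a fixed factor, eradicate the disease through self-interest alone.

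### Utility

Consider a single index case, $I_0=1$ and $S_0=N-1$, without discounting. Let $\Pi$ be the total cost $\sum_jJ_j$ of an equilibrium, divided by the infimum of the total cost over all strategy profiles. The largest such ratio is the price of anarchy.

**Theorem 2.** *Fix $0<\gamma<\Phi(1)$. There are constants $a,C>0$ such that, for all large $N$ and every Nash equilibrium,*

$$
a\alpha\le\Pi\le C\alpha\quad\text{if }1\le\alpha\le\gamma N/\log N,\qquad\quad\Pi\le CN/\log N\quad\text{for all }\alpha>0.
$$

*In particular, the worst-case price of anarchy has exact order $N/\log N$, and selecting the best equilibrium does not improve this order.*

The deterministic model cannot detect this loss. There, for $i_0>0$, we have $\int_0^t(\rho-1)\,du=\log(i_t/i_0)\le\log(1/i_0)$. If $s_f>1/R$, the long-run average activity is therefore at most $1/s_f<R$, and the distancing cost is infinite. A planner must thus pay at least $\alpha(s_0-1/R)$, while an equilibrium costs at most $\alpha s_0$. The mean-field ratio is at most $s_0/(s_0-1/R)$ for every $\alpha$.

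## V. Discussion and conclusion

We have found where a Nash epidemic ends in a finite population at high infection cost. The answer does not depend on which equilibrium is played or on how patient people are. It depends on the distancing cost only through the function $\Phi$.

Two conclusions of the mean-field theory change. First, herd immunity is not inevitable: it is missed with high probability once $\alpha\gg N^{1/3}$. Second, rational behaviour can be very far from optimal. A planner can eliminate an index case at bounded cost per person. Below the eradication threshold, self-interested individuals instead allow a macroscopic epidemic with probability bounded away from zero. The largest order of inefficiency is already attained just below that threshold.

These results are asymptotic, and we expect convergence in part (ii) to be only logarithmic. We do not claim that the equilibrium is unique. Imported cases, heterogeneous infection costs, latent periods and uncertainty about one's own health state are outside the model. Privacy of activities is used in an essential way, since observable activities would permit punishment strategies [15].

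## VI. Methods

### A. Existence of an equilibrium

Take as the state the set $\mathcal S$ of susceptibles and the number $n$ of infected. Every transition lowers $2|\mathcal S|+n$ by one, so we can construct activities and remaining costs $V_j(\mathcal S,n)$ by induction on this number. Set $V_j(\mathcal S,0)=0$.

For $n\ge1$ and $\kappa\in[0,R]^{\mathcal S}$, the remaining cost of $j\in\mathcal S$ is

$$
v_j(\kappa)=\frac{c(\kappa_j)+\frac nN\big[\alpha\kappa_j+\sum_{l\ne j}\kappa_lV_j(\mathcal S\setminus\{l\},n+1)\big]+nV_j(\mathcal S,n-1)}{\log f_j+n+\frac nN\sum_l\kappa_l}.
$$

The continuous map $\kappa\mapsto\big(k(\tfrac nN[\alpha-v_j(\kappa)])\big)_j$ has a fixed point by Brouwer's theorem. Use it in this state, and set $V_j(\mathcal S,n)=v_j(\kappa)$. The resulting profile satisfies $\kappa_j=k(iD_j)$, so it is an equilibrium by (2).

### B. Conventions

Sections VI B–F use only (1). The symbols $a,C$ denote positive constants that may change from line to line. They depend only on $R,c,s_0$ and on parameters that have been fixed, such as $\varepsilon$, $\gamma$ or $\lambda$. We write $\asymp$ for equality up to such constants.

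On $[0,\bar x]$ we have $-C\le k'\le-a$. Hence, for $\sigma\in[1/R,1]$ and $y=R\sigma-1$,

$$
x_*'(\sigma)\asymp1,\qquad x_*(\sigma)\asymp\Phi'(\sigma)\asymp y,\qquad\Phi(\sigma)\asymp y^2.\tag{3}
$$

Put $\bar n=\lceil e^R\bar xL\rceil$. By (1), no infection occurs while $I\ge\bar n$. If $I_0>\bar n$, we restart the process when $I$ first equals $\bar n$, which leaves $S$ unchanged. We may therefore assume that $I\le\bar n$ at all times. If $L\ge1$, then $\bar n\le CL$. If $L\to\infty$, the restart preserves $I_0\to\infty$.

All stopping times are capped at $T$. For stopping times $\tau\le\tau'$ we use Dynkin's formula

$$
\mathbb E[F(S_{\tau'},I_{\tau'})-F(S_\tau,I_\tau)\mid\mathcal F_\tau]=\mathbb E\Big[\int_\tau^{\tau'}(\mathcal AF)\,I\,dt\,\Big|\,\mathcal F_\tau\Big],
$$

$$
\mathcal AF=\rho\,[F(S-1,I+1)-F(S,I)]+F(S,I-1)-F(S,I).
$$

The expectation of $\int_\tau^{\tau'}I\,dt$ is the expected number of recoveries in that interval.

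The quantity $Z=S+I$ changes only at recoveries, and $Z_T=S_T$. Let $\tau_z$ be the first time that $Z\le z$.

### C. Upper bounds on the remaining epidemic

**Lemma 1.** *If $1<\alpha\le N$, then $M_t\le(S_t-N/R)^++CN\alpha^{-1/2}$.*

*Proof.* Let $\varepsilon=\alpha^{-1/2}$. At most $(S_t-N/R)^++\varepsilon N+1$ infections occur before $s\le(1-\varepsilon)/R$. The number of recoveries in that period exceeds this by at most $\bar n$. Afterwards $\mathcal AI=\rho-1\le-\varepsilon$, so at most $\bar n/\varepsilon$ further recoveries are expected. ∎

The next lemma resolves the circularity between expectations and extinction.

**Lemma 2.** *There is $a_0>0$ with the following property. Let $L\ge1$, $\sigma\in[1/R,1]$, $B=L\Phi(\sigma)$ and $\delta\in[e^{-R},1)$. Suppose that either $\delta=e^{-R}$ or*

$$
(1+B)e^{B/\delta}+\log(2+L)\le a_0(1-\delta)\alpha.\tag{4}
$$

*Then, for every stopping time $\tau$, on $\{S_\tau\le\sigma N\}$,*

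$$
M_\tau\le CL\Big[(1+B)e^{B/\delta}+\log\big(2+I_\tau/\sqrt L\big)\Big].\tag{5}
$$

*If $L<1$, then $M_\tau\le C$.*

*Proof. Step 1.* Suppose that $\rho\le q(I)$ from $\tau$ onwards, where $q(n)=\sigma k(\delta n/L)$. Define

$$
d(m)=\sum_{l\ge m}\prod_{j=m}^{l-1}q(j),\qquad h(n)=\sum_{m=1}^nd(m).
$$

Since $d(m)=1+q(m)d(m+1)$, we have $\mathcal Ah\le-1$. Therefore $M_\tau\le h(I_\tau)$.

Let $n_*=Lx_*(\sigma)/\delta$ and $m_1=\lceil n_*+\sqrt L\,\rceil$. For $m\ge m_1$ we have $q(m)\le e^{-a(m-n_*)/L}$. As $q$ is nonincreasing,

$$
d(m)\le\frac1{1-q(m)}\le1+\frac{CL}{m-n_*}.
$$

Every product in the definition of $d$ is at most $\exp\sum_{j\ge1}\log^+q(j)\le e^{B/\delta}$. For $m<m_1$ this gives

$$
d(m)\le e^{B/\delta}\big(m_1+d(m_1)\big)\le Ce^{B/\delta}(n_*+\sqrt L).
$$

By (3), $n_*^2\le CLB$. Summing over $m\le I_\tau\le CL$ proves (5).

By (1), this settles the case $\delta=e^{-R}$. If $L<1$, then $\rho\le k(e^{-R}I)$ and $I\le C$, so the same argument applies with $L=\sigma=1$ and $\delta=e^{-R}$.

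*Step 2.* Assume (4), and put $\mu=(1-\delta)N/(2R)$. If $a_0$ is small enough, both $\bar n$ and the right side of (5) are at most $\mu$.

We prove by induction on the integer $n\le\sigma N$ that (5) holds on $\{S_\tau\le n\}$ for every stopping time $\tau$. For $n=-1$ there is nothing to prove. Suppose it holds for $n-1$.

From any history with $S_t\le n$, at most $\bar n$ recoveries occur before the next infection or extinction. At that time, the expected number of remaining recoveries is at most $\mu$. Thus $M_t\le2\mu$, and so $\delta_t\ge\delta$, whenever $S_t\le n$. Since $S$ never increases, (1) gives $\rho\le q(I)$ from any stopping time with $S_\tau\le n$ onwards. Step 1 completes the induction. ∎

**Lemma 3.** *Let $L\ge1$, and let $N$ and $\alpha$ be large. For an integer $z\in[N/R,Z_0]$ put $y_z=Rz/N-1$. Then*

$$
\mathbb E\,I_{\tau_z}^2\le CL^2(y_z+1/\alpha)^2+CL.
$$

*Proof.* If $y_z\ge(Rs_0-1)/2$, use $I\le CL$. Otherwise $Z_0-z\ge aN$. Before $\tau_z$ we have $s\ge1/(2R)$, so (1) gives

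$$
\rho\le1+y_Z-a_1I/L
$$

for some constant $a_1>0$. Take $F=w(Z)I^2$ with $w(Z)=(1+a_1/L)^{z-Z}$. Then

$$
\mathcal AF=w\Big[2I(\rho-1)+\rho+1+\frac{a_1}L(I-1)^2\Big]\le w\Big[2Iy_Z-\frac{a_1I^2}L+R+1\Big]\le Cw\,(Ly_Z^2+1).
$$

At most one recovery occurs at each value of $Z$. Dynkin's formula therefore gives

$$
\mathbb EI_{\tau_z}^2\le CL^2e^{-a\alpha}+C\sum_{m\ge1}(1+a_1/L)^{-m}\big[L(y_z+Rm/N)^2+1\big].
$$

The right side is at most $C(L^2y_z^2+L^2/\alpha^2+L)$. ∎

### D. Survival of the epidemic

Write $b(\sigma)=\lfloor Lx_*(\sigma)\rfloor$.

**Lemma 4.** *There is a constant $\beta_0$ with the following property. Let $1/R\le\sigma'<\sigma\le1$, $y=R\sigma-1$ and*

$$
\beta=L\int_{x_*(\sigma')}^{x_*(\sigma)}\log(\sigma k(x))\,dx\ge\beta_0.
$$

*Let $\tau\le\tau'$ be stopping times. Suppose that $I_\tau\ge b(\sigma)$, that $s\ge\sigma$ on $[\tau,\tau')$, and that at most $n$ recoveries occur in $(\tau,\tau']$. Then the conditional probability, given $\mathcal F_\tau$, that $I$ falls to $b(\sigma')$ by time $\tau'$ is at most $Cny^2e^{-\beta}$.*

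*Proof.* Put $b=b(\sigma)$, $b'=b(\sigma')$ and $p(m)=\sigma k(m/L)$. For $m\le b$ we have $1\le p(m)\le1+y$. Also $\rho\ge p(I)$ on $[\tau,\tau')$. Define

$$
\pi(m)=\prod_{b'<j<m}\frac1{p(j)},\qquad F(m)=\sum_{m<l\le b}\big(\pi(l)-\pi(b)\big)\qquad(m\ge b'),
$$

where $\pi$ is needed only for $m\le b$. Comparing the sum of $\log p(j)$ with its integral gives $\pi(b)\le Ce^{-\beta}$. We choose $\beta_0$ so that this is at most $1/4$.

The function $F$ is nonnegative and nonincreasing, and vanishes for $m\ge b-1$. Thus $\mathcal AF(m)=0$ for $m\ge b$. For $b'<m<b$,

$$
\mathcal AF(m)\le\pi(m)-\pi(b)-p(m)\big[\pi(m+1)-\pi(b)\big]=(p(m)-1)\pi(b)\le y\pi(b).
$$

Moreover, $\pi(b'+l)\ge(1+y)^{1-l}\ge1/2$ for $1\le l\le1+(\log2)/y$. These indices lie below $b$, because $\pi(b)\le1/4$. Hence $F(b')\ge(\log2)/(4y)$.

Apply Dynkin's formula up to the earlier of $\tau'$ and the hitting time of $b'$. The required probability is at most $ny\pi(b)/F(b')$. ∎

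**Lemma 5.** *Fix $0<\varepsilon<(s_0-1/R)/2$, and let $N$ be large.*

*(a) With probability at least $1-(1+a)^{-I_0}-C/\alpha$, there is a time at which $I\ge b(s_0-\varepsilon)$ and $s\ge s_0-\varepsilon/2$.*

*(b) Let $1/R+1/\alpha\le\sigma\le s_0-\varepsilon$, $y=R\sigma-1$ and $B=L\Phi(\sigma)\ge\max\{\beta_0,1,\Phi(1)\}$. Then*

$$
\mathbb P(s_f>\sigma)\le CNy^3e^{-B}+(1+a)^{-I_0}+C/\alpha.\tag{6}
$$

*Here $Ny^3\asymp\alpha yB\asymp\Lambda^{1/2}B^{3/2}$.*

*Proof.* (a) Stop when $I=0$, or $I\ge b(s_0-\varepsilon)$, or $s<s_0-\varepsilon/2$. Until then $\rho\ge s/(s_0-\varepsilon)\ge1+a$. So $(1+a)^{-I}$ is a supermartingale, and we stop at $I=0$ with probability at most $(1+a)^{-I_0}$.

Since $\mathcal AI\ge a$, the expected numbers of recoveries and infections before stopping are at most $CL$. By Markov's inequality, we stop with $s<s_0-\varepsilon/2$ with probability at most $CL/N=C/\alpha$.

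(b) Let $K\ge2$. Put $y_m=K^my$ and $\sigma_m=(1+y_m)/R$ for $m\ge0$, and put $\sigma_{-1}=1/R$. Let $\bar m$ be the largest index with $\sigma_{\bar m}\le s_0-\varepsilon$.

Starting at the first time described in (a), run stages $m=\bar m,\dots,0$. Stage $m$ succeeds when $s\le\sigma_m$, and fails if $I$ first falls to $b(\sigma_{m-1})$. If the earlier stages succeeded, it starts with $I\ge b(\sigma_m)$. If all stages succeed, then $s_f\le\sigma$.

Stage $m$ contains at most $CNy_{m+1}$ infections. For $m=\bar m$ this holds because $y_{\bar m+1}\ge a$. Since $\bar n\le CL\le CNy$, the stage also contains at most $CNy_{m+1}$ recoveries.

Apply Lemma 4 to $\sigma_{m-1}<\sigma_m$. For $m=0$ its exponent is $B$. For $m\ge1$, by (3), its exponent is at least

$$
aL(y_m-y_{m-1})^2\ge a_2K^{2m}B,
$$

with $a_2$ independent of $K$. Fix $K$ so that $a_2K^2\ge2$. Every stage then has exponent at least $2^mB$. The total failure probability is at most

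$$
CNy^3\sum_{m\ge0}K^{3m+1}e^{-2^mB}\le CNy^3e^{-B}.
$$

The final assertion follows from $B\asymp Ly^2$ and $\Lambda=\alpha^2/L$. ∎

### E. Proof of Theorem 1(i)

Here $L\to\infty$ and $\alpha/L\to0$. Apply (6) with $\sigma=1/R+A'/\alpha$ for a large constant $A'$. Then $\alpha y=RA'$ and $B\asymp A'^2/\Lambda\ge aA'^2$. Consequently

$$
\lim_{A'\to\infty}\limsup_{N\to\infty}\mathbb P\big(\alpha(s_f-1/R)>A'\big)=0.\tag{7}
$$

Fix $A\ge1$ and put $z=\lceil N/R+AL\rceil$. From $\tau_z$ onwards use the clock $u=L^{-1}\int_{\tau_z}^tI\,dt'$, and let $U$ be its value at extinction. In this clock, infections and recoveries have rates $L\rho$ and $L$. Define

$$
X=\frac{\alpha I}L,\qquad\zeta=\frac{Z-N/R}{L},\qquad\text{so that}\qquad s=\frac1R+\frac\zeta\alpha-\frac X{\alpha^2}.
$$

On the event that $Z$ reaches $z$, the law of large numbers for the recoveries gives $\zeta(u)=A-u+o_{\mathbb P}(1)$, uniformly for $u\le U\wedge2A$. For $u\le U$ we have

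$$
X(u)=X(0)+\int_0^u\alpha(\rho-1)\,du'+m(u).
$$

Here $m$ is a martingale with jumps of size $\alpha/L$ and predictable quadratic variation $\Lambda\int_0^u(1+\rho)\,du'$.

Lemma 3 gives $\mathbb EX(0)^2\le CA^2$. Also $\alpha(\rho-1)\le R(A+1)$. By Doob's inequality, the supremum of $X$ over $[0,U\wedge2A]$ is therefore tight.

Lemma 1 gives $\delta_t=1-O(\alpha^{-1/2})$ after $\tau_z$. Expanding both sides of (1), we obtain

$$
\alpha(\rho-1)=R(A-u)-\frac{X}{2R}+o_{\mathbb P}(1),
$$

uniformly on $[0,U\wedge2A)$. In particular $\rho\to1$ there.

Beyond $U$, continue $m$ by an independent Brownian motion of variance $2\Lambda$ per unit time. Continue $X$ by the equation $dX=[R(A-u)-X/(2R)]\,du+dm$.

We use the martingale central limit theorem [16, Theorem 7.1.4] in the following form. Square-integrable martingales starting at zero converge to Brownian motion of variance $v$ per unit time if their jumps are bounded by constants tending to zero and their predictable quadratic variations tend in probability to $vu$ at each time $u$. This applies to $m$ on $[0,2A]$ with $v=2\lambda$.

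Solving the linear equation gives, uniformly on $[0,2A]$,

$$
X(u)=2R^2(A-u+2R)+e^{-u/(2R)}\big[X(0)-2R^2(A+2R)\big]+\int_0^ue^{-(u-u')/(2R)}dm(u')+o_{\mathbb P}(1).
$$

The integral is a continuous functional of $m$, by integration by parts. Regard $X$ as a function of $\zeta=A-u$ on a fixed compact interval. Let $N\to\infty$ and then $A\to\infty$. The second term is $O_{\mathbb P}(Ae^{-A/(2R)})$ and disappears. Hence $X$ converges in distribution to

$$
X_\infty(\zeta)=2R^2(\zeta+2R)+\sqrt{2R\lambda}\;\xi\big(\zeta/(2R)\big).
$$

Almost surely, $X_\infty$ is positive for all large $\zeta$ and negative for all sufficiently negative $\zeta$. It also takes negative values immediately below its largest zero. This is clear for $\lambda=0$. For $\lambda>0$ it follows from the strong Markov property, in the direction of decreasing $\zeta$, and local absolute continuity with respect to Brownian motion.

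The first passage to zero from a large fixed level of $\zeta$ is therefore a continuous functional at $X_\infty$, outside an event of arbitrarily small probability. By (7), extinction before that level is also arbitrarily unlikely. At extinction, $(Z-N/R)/L=\alpha(s_f-1/R)$. This quantity thus converges in distribution to the largest zero of $X_\infty$.

Finally, substitute $\zeta=2R(w-1)$. Then $X_\infty=4R^3w+\sqrt{2R\lambda}\,\xi(w-1)$. By stationarity and symmetry of $\xi$, the largest zero has the law of $2R(W_\eta-1)$, with $\eta=\sqrt{2R\lambda}/(4R^3)$. ∎

### F. Proof of Theorem 1(ii) and (iii)

Put $B_N=\frac12\log\Lambda\to\infty$, so that $\theta_N=B_N/L$. Passing to subsequences, we may assume that $\theta_N\to\theta\in[0,\infty]$ and that either $L<1$ always or $L\ge1$ always.

If $L<1$, then $\theta=\infty$ and $M_0\le C$ by Lemma 2, which proves (ii). Assume now that $L\ge1$. Then $\sqrt\Lambda\le\alpha\le N$. Since $\alpha\ge N^{1/3}$ eventually, also $\log(2+L)=o(\alpha)$.

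*Upper bound in (ii).* If $\theta\ge\Phi(s_0)$, use $s_f\le S_0/N$. Otherwise $L\to\infty$. For small $\varepsilon>0$, choose $\sigma$ with

$$
B=L\Phi(\sigma)=(1+\varepsilon)B_N.
$$

Then $\sigma$ is bounded away from $s_0$, and $\alpha y\asymp\sqrt{\Lambda B}\to\infty$. By (6),

$$
\mathbb P(s_f>\sigma)\le CB^{3/2}e^{-\varepsilon B_N}+o(1)\to0.
$$

*Lower bound in (ii).* For small $\varepsilon>0$, choose $\sigma$ with

$$
\Phi(\sigma)=(1-\varepsilon)\min\{\theta_N,\Phi(s_0)\}.
$$

Put $y=R\sigma-1$, $B=L\Phi(\sigma)$ and $\delta=(1-\varepsilon)/(1-\varepsilon/2)$. Since $B\le(1-\varepsilon)B_N$,

$$
(1+B)e^{B/\delta}\le(1+B_N)\Lambda^{1/2-\varepsilon/4}=o(\sqrt\Lambda).
$$

In particular, (4) holds for large $N$. Whichever term attains the minimum, (3) gives $Ny\ge aL\sqrt\Lambda$, and so $\alpha y\to\infty$.

Take $z=\lfloor\sigma N\rfloor$. Lemma 3 gives $\mathbb EI_{\tau_z}^2\le CL(1+B)$. Lemma 2 and Jensen's inequality then yield

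$$
\mathbb E(z-S_T)^+\le\mathbb EM_{\tau_z}\le CL(1+B)e^{B/\delta}=o(Ny).
$$

Hence $s_f\ge\sigma-o_{\mathbb P}(y)$. By (3), $\Phi(s_f)\ge(1-o_{\mathbb P}(1))\Phi(\sigma)$. Letting $\varepsilon\downarrow0$ in both bounds proves (ii).

*Part (iii).* Take $\sigma=S_0/N$. Then $B=L\Phi(\sigma)\le(1-a)B_N$, so (4) holds eventually for every fixed $\delta$ sufficiently close to $1$. Since $B\asymp L\to\infty$, Lemma 2 gives

$$
\mathbb E(S_0-S_T)\le M_0\le\exp\big[(1+o(1))L\Phi(s_0)/\delta\big].
$$

Markov's inequality and $\delta\uparrow1$ prove the upper bound.

For the lower bound, take $\sigma=s_0-\varepsilon$ and

$$
n=\big\lfloor e^{(1-\varepsilon)L\Phi(\sigma)}\big\rfloor\le N^{1-\varepsilon}.
$$

The event in Lemma 5(a) occurs with probability tending to one. From then on, $s\ge\sigma$ for at least $n$ further infections. Lemma 4 with $\sigma'=1/R$ bounds the probability of extinction before these infections by

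$$
C(n+\bar n)e^{-L\Phi(\sigma)}\to0.
$$

Let $\varepsilon\downarrow0$. ∎

### G. Proof of Theorem 2

*The social optimum.* Let $\mathrm{OPT}$ denote the infimum of the total cost. We claim that

$$
aN\min\{1,\alpha\}\le\mathrm{OPT}\le c(0)N.\tag{8}
$$

For the upper bound, let everybody play $0$ until the index case recovers.

For the lower bound, fix $\varepsilon,g\in(0,1)$ with $g(1-\varepsilon)R>1$. Consider any strategy profile, and stop at extinction or when $s<1-\varepsilon$. We have

$$
I\,\mathcal Ag^I=Ig^{I-1}(1-g)(1-\rho g)\le\mathbf 1_{\{\rho<1/g\}}.
$$

If $\rho<1/g$ before stopping, the mean activity of the susceptibles is below $1/[g(1-\varepsilon)]<R$. By convexity, distancing then costs at least $aN$ per unit time in total.

Let $E$ be the expected total distancing cost. Dynkin's formula shows that we stop through extinction with probability at most $g+CE/N$. So either $E\ge aN$, or at least $\varepsilon N-1$ infections occur with probability at least $(1-g)/2$. This proves (8).

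*Upper bounds on $\Pi$.* Since $J_j\le\alpha$, (8) gives $\Pi\le C\max\{1,\alpha\}$. It remains to treat $\alpha\ge C_1N/\log N$, for a large constant $C_1$. By Proposition 1, the total equilibrium cost is at most $R\alpha M_0$.

If $L\ge1$, Lemma 2 with $\sigma=1$ and $\delta=e^{-R}$ gives

$$
R\alpha M_0\le CN(1+L)e^{CL}\le CN^{3/2},
$$

provided $C_1$ is large enough. If $L<1$ and $\bar n>1$, then $\alpha\le CN$ and $M_0\le C$. If $\bar n=1$, everybody plays $0$ and the total cost is at most $c(0)N$. In all three cases, (8) gives $\Pi\le C\sqrt N\le CN/\log N$.

*Lower bound on $\Pi$.* Fix $\sigma<1$ with $\Phi(\sigma)>\gamma$. For $\alpha\le\gamma N/\log N$ we have

$$
Ne^{-L\Phi(\sigma)}\le N^{1-\Phi(\sigma)/\gamma}\to0.
$$

Apply (6) with $I_0=1$. If $\alpha$ exceeds a sufficiently large constant $\alpha_0$, then $\mathbb P(s_f\le\sigma)\ge a$. Every equilibrium therefore costs at least $a\alpha N$, and (8) gives $\Pi\ge a\alpha$. For $1\le\alpha\le\alpha_0$, use $\Pi\ge1$. ∎
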